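\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Post}{\mathfrak{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Suspensions of 5-dimensional Poincar\'e duality complexes]{Suspensions of 5-dimensional Poincar\'e duality complexes with arbitrary first homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the suspensions of an orientable 5-dimensional Poincar\'e duality complex $X$, with no condition on $H_1(X;\Z)$. We identify $\Sigma X$ with the mapping cone of an explicit map between wedges of elementary complexes, and we split $\Sigma^2X$ into listed complexes of bounded size. We also split $\Sigma X$ whenever $H_1(X;\Z)$ has no 2-torsion; here 3-torsion contributes a new family of attaching maps. Suspensions of closed spin 5-manifolds are classified by Postnikov squares and cubic forms mod 3. This classification is wild, so two suspensions are needed in general for a splitting into pieces of bounded size.
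\end{abstract}

\maketitle

\section{Introduction}

The work of Smale \cite{Smale}, Barden \cite{Barden} and St\"ocker \cite{Stocker} gives complete lists of the simply connected manifolds and Poincar\'e duality complexes of dimension 5. No such list can exist for arbitrary fundamental groups. One can still hope to determine the homotopy type of the suspension, which is enough to evaluate any cohomology theory.

Throughout, $X$ is a finite, connected, oriented, 5-dimensional Poincar\'e duality complex. By \cite[\S2]{Wall} we may write $X=X_0\cup e^5$, where $X_0$ is a finite 4-complex with one vertex. Write
\[
H_1(X;\Z)\cong\Z^m\oplus\Z/n_1\oplus\dots\oplus\Z/n_\ell,\qquad n_1\leq\dots\leq n_\ell\ \text{prime powers}.
\]
Amelotte, Cutler and So \cite[Theorem 1.1]{ACS} decomposed $\Sigma X$ when $\ell=0$. Independently, Li and Zhu \cite{LZ} decomposed $\Sigma X$ when all $n_i$ are prime to 6, and $\Sigma^2X$ when all $n_i$ are odd. In this paper the $n_i$ are arbitrary.

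We first fix notation. Let $P^k(n)=S^{k-1}\cup_ne^k$. We write $\imath$ for the inclusion of a bottom cell, $q$ for the pinch map onto a top cell, and $\jmath$ for the inclusion of a wedge summand. Maps and their suspensions have the same name. For $n$ a power of 2, let $\xi\in\pi_4(P^3(n))$ be the lift of $\eta$ through $q$ fixed in Lemma~\ref{lens}. As in \cite{ACS}, put $\CP^2(n)=P^3(n)\cup_{\imath\eta}e^4$, let $\epsilon$ be the image of $\xi$ in this space, and write $f_1\bot\cdots\bot f_k$ for the map $\sum\jmath_if_i$ from a sphere to a wedge.

Let $L(n)=K(\Z/n,1)$ be the infinite lens space, with $k$-skeleton $L^k(n)$. Put $N(n)=L^5(n)/L^2(n)$, and let
\[
\partial\colon N(n)\longrightarrow\Sigma L^2(n)=P^3(n)
\]
be the connecting map. The space $N(n)$ is $\Sigma\CP^2(n)$ for even $n$ and $P^4(n)\vee S^5$ for odd $n$.

Now put $Z=X/X^{(2)}$, with connecting map $\delta\colon Z\to\Sigma X^{(2)}$. By \cite[Lemma 4.4]{ACS}, $Z$ is a wedge of spheres, Moore spaces and at most one copy of $\Sigma\CP^2$ or $\Sigma\CP^2(2^s)$. In particular it is a suspension. Let $x_i\in H^1(X;\Z/n_i)$ be the projection onto the summand $\Z/n_i$, and let $y_i=\beta x_i\in H^2(X;\Z)$ be its Bockstein. A cellular map $X\to L^5(n_i)$ representing $x_i$ induces $a_i\colon Z\to N(n_i)$. Choose maps $u_1,\dots,u_v\colon X^{(2)}\to S^2$ which identify $H_2(X^{(2)})$ with $\Z^v$ and the subgroup of boundaries with $\bigoplus t_j\Z$ for some $t_j\geq0$. Put $b_j=\Sigma u_j\circ\delta\colon Z\to S^3$. Finally, if $k<i$ and $n_k,n_i$ are even, let
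\[
\omega_{ik}\colon S^4\wedge S^1\xrightarrow{\ \xi\wedge\imath\ }P^3(n_i)\wedge P^2(n_k)\xrightarrow{[\jmath_i,\jmath_k]}P^3(n_i)\vee P^3(n_k),
\]
where the second map is the Whitehead product. We have $2\omega_{ik}=0$, since $2\xi=0$ if $n_i>2$ and $2\imath=0$ if $n_k=2$.

\begin{thm}\label{model}
For every $X$ there is a homotopy equivalence $\Sigma X\simeq(S^2)^{\vee m}\vee C_\Phi$, where $C_\Phi$ is the mapping cone of
\[
\Phi=\sum_{j=1}^v\jmath_jb_j+\sum_{i=1}^\ell\jmath_i\partial a_i+\sum_{\substack{k<i\\ n_k,n_i\ \mathrm{even}}}\langle x_ky_i^2,[X]\rangle\,\omega_{ik}q\colon\ Z\longrightarrow(S^3)^{\vee v}\vee\bigvee_{i=1}^\ell P^3(n_i).
\]
The sum may be formed with any suspension structure on $Z$.
\end{thm}

The maps $a_i$ and $b_j$ are determined by their stable classes (Lemma~\ref{cyclic}). So $\Sigma X$ is built from stable data and cup products by means of the universal maps $\partial$ and $\omega_{ik}$.

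To state the wedge decompositions, call the spaces
\begin{equation}\label{order}
P^4(2)\succ P^4(4)\succ P^4(8)\succ\dots\succ S^4\succ\dots\succ P^5(8)\succ P^5(4)\succ P^5(2)
\end{equation}
\emph{blocks}, ordered as shown. For a block $B$, let $\eta_B\in\pi_5(B)$ be $\xi$, $\eta$ or $\imath\eta$ according as $B$ is $P^4(2^r)$, $S^4$ or $P^5(2^t)$. For $s\geq1$ put
\[
E(B,s)=(B\vee S^5)\cup_{\eta_B+2^s}e^6,\qquad E(B,\infty)=B\cup_{\eta_B}e^6,\qquad F=(P^4(2)\vee S^5)\cup_{2\xi+4}e^6.
\]
The three complexes $P^4(2)$, $F$ and $E(P^4(2),1)\simeq\Sigma^2\RP^4$ are called \emph{special}. The spheres, the Moore spaces of prime power order other than $P^4(2)$, and the $E(B,s)$ with $B\neq P^4(2)$ and $s\leq\infty$ are called \emph{ordinary}.

For odd $n$ we will see that $\partial=\gamma_nq$, where $\gamma_n\in\pi_5(P^3(n))$ has order $\gcd(3,n)$. Put
\[
\cR(X)=\{r\geq1\mid\langle x(\beta x)^2,[X]\rangle\not\equiv0\bmod3\ \text{for some }x\in H^1(X;\Z/3^r)\}.
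\]

\begin{thm}\label{split}
\leavevmode
\begin{enumerate}[label=\normalfont(\arabic*)]
\item For every $X$, the space $\Sigma^2X$ is a wedge of ordinary complexes, special complexes, and the mapping cone of a map
\[
f_0\bot f_1\bot f_2\bot f_3\colon S^6\longrightarrow E_0\vee E_1\vee E_2\vee E_3,
\]
in which any of the four terms may be absent. The complex $E_0$ is ordinary and $f_0$ is one of the following:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\eta$ on $S^5\subseteq E_0$, where $E_0$ is $S^5$, $P^6(2^s)$ or $E(B,s)$ with $s<\infty$;
\item $\xi$ on $P^5(2^t)\subseteq E_0$, where $E_0$ is $P^5(2^t)$ or $E(P^5(2^t),s)$ with $s\leq\infty$;
\item $\eta_B\eta$, where $E_0=B$ is a block. This occurs only if $w_2(X)=0$.
\end{enumerate}
For $i\geq1$ the complex $E_i$ is special, and $f_i$ is a sum of some of the classes $\xi\eta$ and $\imath\nu'$ on $P^4(2)$ and $\eta$ on $S^5$. Special complexes occur only if some $n_i$ equals $2$.
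\item Suppose that $H_1(X;\Z)$ has no 2-torsion, and let $\cR(X)=\{r_1,\dots,r_k\}$. Then $\Sigma X$ is a wedge of spheres, Moore spaces, copies of $\Sigma\CP^2$ and $\Sigma\CP^2(2^t)$, and the mapping cone of
\[
f_0\bot\gamma_{3^{r_1}}\bot\cdots\bot\gamma_{3^{r_k}}\colon S^5\longrightarrow E_0\vee P^3(3^{r_1})\vee\dots\vee P^3(3^{r_k}).
\]
Here $(E_0,f_0)$ is absent or is one of $(S^4,\eta)$, $(S^3,\eta^2)$, $(P^4(2^t),\imath\eta^2)$, $(P^4(2^t),\xi)$, $(\Sigma\CP^2(2^t),\epsilon)$.
\end{enumerate}
\end{thm}

The set $\cR(X)$ is a homotopy invariant of $\Sigma X$, and it is empty when $\Sigma X$ is a wedge of spheres and Moore spaces (Lemma~\ref{cubic}). So the decomposition of $\Sigma X$ in \cite{LZ} does not extend to 3-torsion without the new terms: it fails for $X=L^5(3)$.

We next ask how far cohomology determines $\Sigma X$. For $n$ a power of 2, the Postnikov square $\Post\colon H^1(X;\Z/n)\to H^3(X;\Z/2n)$ sends $x$ to the image of $x\beta x$ under the coefficient map $1\mapsto n$. Manifolds are taken to be smooth, and $C_*$ denotes reduced cellular chains.

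\begin{thm}\label{classify}
\leavevmode
\begin{enumerate}[label=\normalfont(\arabic*)]
\item If $X$ is a closed spin 5-manifold, then $\Sigma^2X$ is a wedge of spheres and Moore spaces.
\item Let $X,X'$ be closed spin 5-manifolds. Then $\Sigma X\simeq\Sigma X'$ if and only if $\cR(X)=\cR(X')$ and some chain equivalence $C_*(X)\to C_*(X')$ preserves all Postnikov squares.
\item Let $X,X'$ be Poincar\'e duality complexes as above. Suppose that $w_2(X)\neq0$ and that $\Z/2$ is not a direct summand of $H_1(X;\Z)$. If some chain equivalence $C_*(X)\to C_*(X')$ preserves $w_2$ and the cup products mod $n$ for all $n$, then $\Sigma X\simeq\Sigma X'$.
\end{enumerate}
\end{thm}

Each summand in Theorem~\ref{split}(1) has at most 17 cells of positive dimension. The last theorem shows that there is no such bound after one suspension, and that listing the indecomposable summands of $\Sigma X$ is a wild problem.

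\begin{thm}\label{wild}
Let $k\geq1$. To each simultaneous conjugacy class of pairs $(A,B)$ of $k\times k$ matrices over $\F_2$ one can assign a closed spin 5-manifold $X(A,B)$, with $H_1\cong\bigoplus_{r=1}^5(\Z/2^r)^k$, such that the following hold.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item Different conjugacy classes give suspensions which are not homotopy equivalent.
\item If $(A,B)$ is indecomposable, for example if $A$ is a Jordan block, then every wedge decomposition of $\Sigma X(A,B)$ has a summand whose fourth Betti number is $2k$.
\end{enumerate}
\end{thm}

We do not determine which of the maps listed in Theorem~\ref{split} are realised. For $w_2\neq0$, Theorem~\ref{model} describes $\Sigma X$ in all cases, but Theorem~\ref{classify}(3) is only a sufficient condition for two suspensions to be equivalent.

Suspensions of 5-manifolds with fundamental group cyclic of odd order were studied earlier by Huang \cite{Huang}. The use of row operations on attaching maps follows \cite{ST,CS,ACS,LZ}. For 4-manifolds with 2-torsion, Li \cite{Li} studied the double suspension and used the vanishing of Postnikov squares as a criterion for desuspending. Low homotopy groups of suspended lens spaces were computed by Mikhailov and Wu \cite{MW}. Wild problems are familiar in the classification of general polyhedra \cite{Drozd}. Our method differs from that of \cite{ACS,LZ} in that we obtain the attaching maps by naturality from maps of $X$ to lens spaces. This avoids computing the homotopy groups of the skeleta of $\Sigma X$.

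Section~\ref{sec2} collects general lemmas and the facts about lens spaces that we need. Theorem~\ref{model} is proved in Section~\ref{sec3}, Theorem~\ref{split} in Section~\ref{sec4}, and Theorems~\ref{classify} and~\ref{wild} in Section~\ref{sec5}. Section~\ref{sec6} gives consequences for cohomology theories and cohomotopy.

\section{Preliminaries}\label{sec2}

Homology is reduced, and integral unless stated otherwise. Stable maps are denoted by $\{-,-\}$.

\subsection{Some homotopy groups}
We use the following facts; see \cite{Baues} and \cite[Lemmas 2.2 and 2.3]{ACS}. The group $\pi_3(P^3(n))$ is generated by $\imath\eta$, and has order $n$ for odd $n$ and $2n$ for even $n$. For odd $n$ and $k\geq4$ we have $\pi_k(P^k(n))=\pi_{k+1}(P^k(n))=0$.

Let $n$ be a power of 2. Then $\pi_k(P^k(n))=\Z/2\langle\imath\eta\rangle$ for $k\geq4$. For $k\geq3$ the group $\pi_{k+1}(P^k(n))$ is stable and is generated by $\imath\eta^2$ and any lift $\xi$ of $\eta$. It is $\Z/4$, with $2\xi=\imath\eta^2$, if $n=2$, and $(\Z/2)^2$ otherwise. For $k\geq4$ and a power of two $n'\geq n$ there is a map $\chi\colon P^k(n)\to P^k(n')$ of degree $n'/n$ on the bottom cell and 1 on the top cell. Adding $\imath\eta q$ if necessary, we can arrange $\chi\xi=\xi$ for any given choices of lifts. We have $\pi_4(\Sigma\CP^2(n))=0$. The Hurewicz map on $\pi_5(\Sigma\CP^2(n))$ has image $2\Z$ and kernel $\Z/2\langle\epsilon\rangle$.

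Finally, $\pi_6(S^3)\cong\Z/12$ injects into the stable stem. Its 2-primary part is generated by $\nu'$, and $2\nu'=\eta^3$.

The next lemma is a variant of \cite[Theorem 1.3]{ACS}.

\begin{lemma}\label{cyclic}
If $T$ is 2-connected with $\pi_3(T)$ cyclic and $\dim A\leq5$, then $[A,T]\to\{A,T\}$ is bijective.
\end{lemma}

\begin{proof}
It suffices to show that $\pi_k(T)$ is stable for $k\leq5$. By the Freudenthal theorem, only injectivity for $k=5$ is in question. By the EHP sequence the kernel is generated by Whitehead products of elements of $\pi_3(T)$. These vanish because $\pi_3(T)$ is cyclic and $S^3$ is an H-space.
\end{proof}

\subsection{Mapping cones and changes of basis}

\begin{lemma}\label{rows}
Let $\varphi\colon\Sigma A\to\Sigma A'$ be a suspension, with $A'$ connected. Let $p_j\colon\Sigma A'\to V_j$ be maps to simply connected complexes which together induce an isomorphism $H_*(\Sigma A')\cong\bigoplus H_*(V_j)$. Then $C_\varphi$ is homotopy equivalent to the mapping cone of $\sum\jmath_jp_j\varphi$.
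\end{lemma}

\begin{proof}
The map $\sum\jmath_jp_j$ is a homotopy equivalence, and precomposition with a suspension is additive.
\end{proof}

For $i\neq j$ and $g\colon V_i\to V_j$ we may replace $p_j$ by $p_j\pm gp_i$. We call this a \emph{row operation}. We may also add to $p_j$ any map which is zero in homology.

\begin{lemma}\label{kill}
Suppose that $w_2(X)\neq0$ and $k\geq1$, and let $f\in\pi_{k+4}(\Sigma^kX_0)$ be the attaching map of the top cell of $\Sigma^kX$. Let $p\colon\Sigma^kX_0\to E$ be a map, and let $z\in\pi_{k+3}(E)$ have $2z=0$ and zero Hurewicz image. Then there is a map $p'$ which agrees with $p$ in homology and satisfies $p'f=pf+z\eta$.
\end{lemma}

\begin{proof}
Choose a class in $H^3(X;\Z/2)$ with nonzero $Sq^2$. For dimension reasons it is represented by a map $\rho\colon\Sigma^kX_0\to P^{k+4}(2)$. This map does not extend over the top cell, so $\rho f=\imath\eta$. Extend $z$ to $\bar z\colon P^{k+4}(2)\to E$ and put $p'=p+\bar z\rho$.
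\end{proof}

\begin{lemma}\label{schanuel}
A chain equivalence between finitely generated free chain complexes, concentrated in an interval of degrees, is homotopic to an isomorphism after complexes $\Z\xrightarrow{1}\Z$ in that interval are added to both.
\end{lemma}

\begin{proof}
Each complex is a direct sum of two-term resolutions $B_k\to Z_k$ of its homology groups, with $B_k=0$ in the top degree. By Schanuel's lemma the given isomorphisms in homology lift to isomorphisms of the stabilised resolutions. Up to homotopy, the given map differs from this lift by maps $B_k\to Z'_{k+1}$. The sum is triangular and hence invertible.
\end{proof}

\subsection{Lens spaces}
Fix a power $n$ of a prime $p$. Write $L=L(n)$, $Q=L^2=P^2(n)$ and $N=N(n)$. Let $x\in H^1(L;\Z/n)$ be the generator, put $y=\beta x$, and orient $L^5$ by $xy^2$. For even $n$ we have $Sq^2y=y^2$ and $Sq^2(xy)=xy^2$ mod 2. This gives the description of $N$ in the introduction.

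Let $\theta\colon S^3\to P^3(n)$ and $\kappa\colon P^4(n)\to P^3(n)$ be the restrictions of $\partial$. Since $L^3$ is a closed parallelisable manifold, $Q$ is a stable retract of $L^3$, and $\theta$ is the suspension of a stably trivial map. Let $\widetilde P$ be the 2-connected cover of $P^3(n)$, and let $j\colon L\to\widetilde P$ be the inclusion of the fibre of $\widetilde P\to P^3(n)$.

\begin{lemma}\label{lens}
\leavevmode
\begin{enumerate}[label=\normalfont(\roman*)]
\item The kernels of $j_*$ on $H_3(L)$ and $H_5(L)$ are $2H_3(L)$ and $3H_5(L)$.
\item If $n$ is odd, then $\kappa=0$ and $\partial=\gamma_nq$, where $\gamma_n\in\pi_5(P^3(n))$ has order $\gcd(3,n)$.
\item If $n$ is even, then $\theta=n(\imath\eta)$ and $2\kappa=0$. Stably $\kappa=\xi q$ for a lift $\xi$ of $\eta$, which we now fix.
\item If $n$ is even, then $\partial_*\pi_5(N)=\{0,\partial\epsilon\}$, and $\partial\epsilon$ is stably essential. If $n\geq4$, then $\partial\epsilon\in\pi_4(P^3(n))\circ\eta$.
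\item Write $N=\Sigma N'$. Let $\partial'\colon N'\to\Omega\Sigma Q$ be the adjoint of $\partial$, and let $\sigma\colon Q\to\Omega\Sigma Q$ be the suspension map. The restriction of $\Sigma\partial'$ to $P^4(n)$ is stably homotopic to $\Sigma\sigma\circ\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Regard $L$ as a topological abelian group, and $\widetilde P\to\Sigma Q$ as the principal bundle clutched by $Q\subset L$. Let $\mu\colon Q\wedge L\to Q\times L\to L$ be the stable map given by the standard splitting and the multiplication. By the Wang sequence, the kernel of $j_*$ in degree $k\geq3$ is $\mu_*H_k(Q\wedge L)$. If $e_k$ are the cells of $L$, then $H_3(Q\wedge L)$ and $H_5(Q\wedge L)$ are cyclic of order $n$, generated by $e_1\otimes e_2+e_2\otimes e_1$ and $e_1\otimes e_4+e_2\otimes e_3$. As $x$ and $y$ are primitive,
\[
\mu^*(xy)=x\otimes y+y\otimes x,\qquad\mu^*(xy^2)=x\otimes y^2+2y\otimes xy.
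\]
So $\mu_*$ is multiplication by 2 in degree 3 and by 3 in degree 5.

Before going on we relate $j$ to $\partial$. The connecting map $L/Q\to P^3(n)$ extends $\partial$ and lifts to $\widetilde P$. The composite $L\to L/Q\to\widetilde P$ lies over the constant map, so it factors through the fibre. The resulting map $L\to L$ is an isomorphism on $\pi_1$, because the cone on the 1-cell maps to a generator of $\pi_2(\Sigma Q)$. Thus this composite is $j$ up to a self-equivalence of $L$, which we suppress. Note also that Lemma~\ref{cyclic} applies to $L/Q$ and to $\widetilde P$.

(ii) The homology of $\widetilde P$ is odd torsion, so Lemma~\ref{cyclic} gives $\pi_k(\widetilde P)\cong H_k(\widetilde P)$ for $k\leq5$. Since $H_4(L)=0$ and $\mu_*$ is injective in degree 3, the Wang sequence gives $H_4(\widetilde P)=0$. By (i) we have $\theta=0$, so $\kappa$ factors through $\pi_4(P^3(n))=0$. The class $\gamma_n$ corresponds to the image under $j_*$ of a generator of $H_5(L)$, and (i) gives its order.

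(iii) By (i), $\theta$ has order 2, so $\theta=n(\imath\eta)$. As $\theta$ is stably trivial, stably $\kappa=\xi q$ for some $\xi\in\pi_4(P^3(n))$. We have $q\xi=\eta$ because $Sq^2y=y^2$. Next, $2\xi q=0$, since $2\xi=0$ for $n\geq4$ and $2q=0$ for $n=2$. As $2\theta=0$, we can write $2\kappa=zq$ with $z\in\pi_4(P^3(n))$. Since $zq$ is stably trivial, $z$ is stably divisible by $n$. The group $\pi_4(P^3(n))$ is stable, so $zq=0$.

(iv) Consider the stable cofibration
\[
Q\wedge L^4\longrightarrow Q\wedge P^4(n)\xrightarrow{1\wedge\kappa}Q\wedge\Sigma Q.
\]
The middle term is 3-connected, so the generator of its $H_5$ is spherical. Since $2\kappa=0$, twice the generator of $H_5(Q\wedge L)$ is therefore stably spherical. Applying $\mu$ gives a stable class $\alpha\colon S^5\to L$ whose Hurewicz image is 6 times a generator.

The map $j$ is $L$-equivariant and is null homotopic on $Q$. Hence its composites with the multiplication and the projection $Q\times L\to L$ are homotopic, and $j\mu=0$. It follows from Lemma~\ref{cyclic} that the image of $\alpha$ in $\pi_5(L/Q)$ is killed by the connecting map. The Hurewicz map on $\pi_5(L/Q)$ has image $2H_5$ and kernel generated by $\epsilon$. So $\alpha$ and $\epsilon$ generate this group, and $\partial_*\pi_5(N)=\{0,\partial\epsilon\}$.

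Stably $q\partial\epsilon=q\xi q\xi=\eta^2\neq0$. If $n\geq4$, then $\kappa\chi\colon P^4(2)\to P^3(n)$ is trivial on the bottom cell, so it equals $zq$ for some $z\in\pi_4(P^3(n))$. Then $\partial\epsilon=\kappa\chi\xi=z\eta$.

(v) By the James splitting, the cofibre of $\Sigma\sigma$ is naturally equivalent to $\bigvee_{k\geq2}\Sigma Q^{\wedge k}$. The map $\partial$ becomes null in $\Sigma L$, so the components of $\Sigma\partial'$ in $\{P^4(n),\Sigma Q^{\wedge k}\}$ become zero in $\{P^4(n),\Sigma L^{\wedge k}\}$. For $k\geq2$ the 5-skeleton of $\Sigma L^{\wedge k}$ lies in $\Sigma(L^3)^{\wedge k}$, which retracts stably onto $\Sigma Q^{\wedge k}$. So these components vanish, and the restriction of $\Sigma\partial'$ factors stably through $\Sigma\sigma$. Composing with the evaluation $\Sigma\Omega\Sigma Q\to\Sigma Q$ shows that the other factor is $\kappa$.
\end{proof}

\begin{lemma}\label{lens2}
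Let $(\psi_5,\psi_6)\colon S^5\vee S^6\simeq\Sigma(L^5/L^3)\to\Sigma^2L^3$ be the suspended connecting map. There is a map $r\colon\Sigma^2L^3\to P^4(n)$, inducing an isomorphism on $H_3$, with the following properties. If $n$ is odd, then $r\psi_5=r\psi_6=0$. If $n$ is even, then $r\psi_5=\xi$, and $r\psi_6$ lies in $\langle\xi\eta\rangle$ for $n\geq4$ and in $\langle\xi\eta,\imath\nu'\rangle$ for $n=2$.
\end{lemma}

\begin{proof}
We may localise at $p$. The mapping cone $T=S^2\cup e^4\cup_\tau e^6$ of the circle bundle $L^5\to\CP^2$ is the Thom space of $H^{\otimes n}$, where $H$ is the Hopf bundle. The connecting map $T\to\Sigma L^5$ is onto in homology, and we take it to be cellular. The kernel of $\pi_6(\Sigma^2L^3)\to\pi_6(\Sigma^2L^4)$ is generated by $\psi_5\eta$. Hence $\psi_6$ agrees with the image of $\pm\Sigma\tau$ modulo $\psi_5\eta$.

We have $\Sigma T^{(4)}=S^3\cup_{n\eta}e^5\simeq S^3\vee S^5$. We claim that for $n\neq2$ the splitting can be chosen so that $\Sigma\tau$ lies in the summand $\pi_6(S^5)$. The group $\widetilde{KO}(\CP^2)\cong\Z$ is generated by the class of $H$ and detected by $p_1$, and $J(\CP^2)\cong\Z/24$ \cite{AW}. So $H^{\otimes n}$ represents $n^2\in\Z/24$, which has order prime to $p$. Its sphere bundle is therefore stably trivial as a $p$-local fibration, and $T$ retracts stably onto $S^2$. By Lemma~\ref{cyclic} this gives a retraction $\Sigma T^{(4)}\to S^3$. Its composite with $\Sigma\tau$ is stably trivial and hence trivial. This proves the claim.

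For every $n$, the summand $S^5\to\Sigma T^{(4)}\to\Sigma^2L^3$ and the inclusion of $P^4(n)$ give $\Sigma^2L^3\simeq P^4(n)\vee S^5$. Let $r$ be the projection. It kills the image of $\Sigma\tau$ if $n\neq2$, and sends it into $\imath\pi_6(S^3)$ if $n=2$. For odd $n$, $r\psi_5$ lies in the zero group. For even $n$ it is a lift of $\eta$, since $Sq^2y=y^2$, and composing $r$ with a suitable self-equivalence $\chi$ makes it $\xi$.
\end{proof}

\section{The homotopy type of $\Sigma X$}\label{sec3}

The space $\Sigma X$ is the mapping cone of $\delta\colon Z\to\Sigma X^{(2)}$. We will split the target and compute $\delta$ by naturality. Consider the following maps of pairs $g_s\colon(X,X^{(2)})\to(K_s,Q_s)$, in this order:
\begin{itemize}
\item the canonical maps to $(X\cup_{u_j}S^2,S^2)$, for $1\leq j\leq v$;
\item the maps to $(L^5(n_i),P^2(n_i))$ representing $x_i$, for $1\leq i\leq\ell$;
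\item $m$ maps to $(S^1,S^1)$ representing a basis of $H^1(X)$.
\end{itemize}
Put $N_s=K_s/Q_s$. Let $\partial_s\colon N_s\to\Sigma Q_s$ be the connecting map and $a_s\colon Z\to N_s$ the map induced by $g_s$. In the three cases $\partial_sa_s$ is $b_j$, $\partial a_i$ and the constant map. Each $N_s$ is a 2-connected suspension. Put $V=\bigvee\Sigma Q_s$. The map
\[
e=\sum_s\jmath_s\Sigma g_s\colon\Sigma X^{(2)}\longrightarrow V
\]
is a homology isomorphism, so $\Sigma X$ is the mapping cone of $e\delta$.

Let $Q_{<s}=\prod_{t<s}Q_t$, and let $e_s\colon\Sigma Q_{<s}\to V$ be the sum of the suspended projections. The next formula is an analogue of the product rule for Fox derivatives \cite{Fox}. The general link between such cross terms and cup products is due to Boardman and Steer \cite{BS}.

\begin{lemma}\label{fox}
There are maps $c_s\colon Z\to N_s\wedge Q_{<s}$ such that
\[
e\delta=\sum_s\bigl(\pm[\jmath_s\partial_s,e_s]c_s+\jmath_s\partial_sa_s\bigr)+\nu q,
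\]
where $\nu\in\pi_5(V)$ is a sum of Whitehead products $[\jmath_s\partial_sz,z']$ with $z\in\pi_3(N_s)$ and $z'\in\pi_3(V)$. For $t<s$, the composite of $c_s$ with the map to $N_s\wedge K_t$ is induced by $(g_s,g_t)\colon X\to K_s\times K_t$.
\end{lemma}

\begin{proof}
Let $Q'_s=\prod_{t\neq s}Q_t$ and $D=\bigcup_sK_s\times Q'_s\subseteq\prod K_s$. The cells of $\prod K_s$ outside $D$ have dimension at least 6. So the map $(g_s)$ deforms, relative to $X^{(2)}$, into $D$. It induces
\[
\bar g\colon Z\longrightarrow D\big/\textstyle\prod Q_s=\bigvee_sN_s\wedge(Q'_s)_+.
\]
Let $h_s\colon N_s\wedge(Q'_s)_+\to\Sigma\prod Q_t\to V$ be the connecting map followed by the sum of the suspended projections. By naturality $e\delta=(h_s)_s\circ\bar g$.

To compute $h_s$, model its domain as $(K_s\cup CQ_s)\times Q'_s$ with the cone point times $Q'_s$ collapsed. Then $h_s$ is a family, indexed by $w\in Q'_s$, of maps $K_s\cup CQ_s\to V$ based at the cone point. Each is constant on $K_s$. Along the line from the cone point to $u\in Q_s$ it traverses a product of three loops
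\[
\lambda_<(w)\cdot\lambda_s(u)\cdot\lambda_>(w),
\]
where $\lambda_<$ is the adjoint of $e_s$ and $\lambda_s$ is the adjoint of $\jmath_s$. The last loop does not depend on $u$. We remove it by sliding the image of $K_s$ back along it, continuously in $w$. What remains is the action of the loop $\lambda_<(w)$ on the based map $\jmath_s\partial_s$.

Since $N_s$ is a suspension, this action is conjugation by $\lambda_<(w)$ on the adjoint. The identity $\lambda d\lambda^{-1}=(\lambda d\lambda^{-1}d^{-1})d$ now shows that $h_s$ is the composite
\[
N_s\wedge(Q'_s)_+\longrightarrow(N_s\wedge Q_{<s})\vee N_s\xrightarrow{(\pm[\jmath_s\partial_s,e_s],\ \jmath_s\partial_s)}V,
\]
where the first map is the sum of the two projections.

By the Hilton--Milnor theorem, a map from the 5-dimensional suspension $Z$ to a wedge of 2-connected suspensions is the sum of its components and a term $\nu_0q$. Here $\nu_0$ is a sum of Whitehead products of classes in $\pi_3$ of the summands. Apply this to the map from $Z$ to $\bigvee_s((N_s\wedge Q_{<s})\vee N_s)$ obtained from $\bar g$. Its components are the $a_s$ and maps $c_s$ with the stated property. Since $N_s\wedge Q_{<s}$ is 3-connected, the formula follows.
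\end{proof}

\begin{lemma}\label{cross}
If $s$ is the index belonging to $x_i$, then $[\jmath_s\partial_s,e_s]c_s$ is zero for odd $n_i$. For even $n_i$ it is the sum of the maps $\langle x_ky_i^2,[X]\rangle\omega_{ik}q$ over all $k<i$ with $n_k$ even.
\end{lemma}

\begin{proof}
Put $G=\Omega\Sigma Q_s$, with evaluation map $ev\colon\Sigma G\to\Sigma Q_s$. By naturality of the Whitehead product under suspensions,
\[
[\jmath_s\partial,e_s]=[\jmath_sev,e_s]\circ(\Sigma\partial'\wedge1).
\]
The space $\Sigma Q_{<s}$ splits as the wedge of the suspended smash products $\Sigma Q_I$ of nonempty sets $I$ of its factors. When $I$ has one element, the inclusion of $\Sigma Q_I$ is the suspension of the inclusion of that factor. The map $\Sigma\partial'\wedge1$ respects this splitting. For connectivity reasons $c_s$ is the sum of its components $c_I\colon Z\to N_s\wedge Q_I$, and each $c_I$ compresses into $P^4(n_i)\wedge Q_I$.

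By Lemma~\ref{cyclic} the map $(\Sigma\partial'\wedge1)c_I\colon Z\to\Sigma G\wedge Q_I$ is determined by its stable class. By Lemma~\ref{lens}, this class is zero for odd $n_i$. For even $n_i$ it is
\[
Z\xrightarrow{c_I}P^4(n_i)\wedge Q_I\xrightarrow{q\wedge1}S^4\wedge Q_I\xrightarrow{\xi\wedge1}\Sigma Q_s\wedge Q_I\xrightarrow{\Sigma\sigma\wedge1}\Sigma G\wedge Q_I.
\]
Now $[Z,S^4\wedge Q_I]\cong H^5(Z;H_1(Q_I))$. This group vanishes unless $Q_I=P^2(n_k)$ with $k<i$. In that case the last assertion of Lemma~\ref{fox} shows that the first two maps compose to $\pm\langle x_ky_i^2,[X]\rangle\imath q$. If $n_k$ is odd, then $\Sigma Q_s\wedge Q_I$ is contractible. Since $[\jmath_iev,\jmath_k]\circ(\Sigma\sigma\wedge1)=[\jmath_i,\jmath_k]$ and $2\omega_{ik}=0$, the lemma follows.
\end{proof}

From now on $U=X_0/X^{(2)}$ denotes the 4-skeleton of $Z$.

\begin{proof}[Proof of Theorem~\ref{model}]
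If $s$ belongs to $u_j$, then $N_s\wedge Q_{<s}$ is 4-connected. So $[\jmath_s\partial_s,e_s]c_s$ has the same form as the term $\nu q$ of Lemma~\ref{fox}. If $s$ belongs to a circle, then $N_s$ is a point. Maps which factor through $q$ are central in $[Z,V]$. Hence Lemmas~\ref{fox} and~\ref{cross} give
\[
e\delta=\Phi+\nu q,
\]
where $\nu$ is a sum of classes $[\jmath_i\theta,z']$ and $[\jmath_jb_jz,z']$ with $z\in\pi_3(Z)$ and $z'\in\pi_3(V)$.

Write $\theta=\Sigma\theta_0$ with $\theta_0$ stably trivial. Then $[\jmath_i\theta,z']=[\jmath_i,z']\circ\Sigma^3\theta_0=0$. By the choice of the $u_j$, we may change $z$, keeping $b_jz$ fixed, so that $b_kz=0$ for $k\neq j$. Then $\Phi z-\jmath_jb_jz$ is a sum of classes $\jmath_i\theta$, and so $[\jmath_jb_jz,z']=[\Phi z,z']$.

Thus $\nu$ becomes zero in the mapping cone $W$ of $\Phi|_U\colon U\to V$. The mapping cones of $e\delta$ and $\Phi$ are obtained from $W$ by attaching a 6-cell, along maps which differ by the image of $\nu$. They are therefore equivalent. Finally, $\Phi$ misses the $m$ copies of $S^2$ in $V$, so these split off.
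\end{proof}

Note that this equivalence restricts to $\Sigma X_0\simeq W$.

\section{Wedge decompositions}\label{sec4}

\subsection{The homotopy type of $\Sigma^2X_0$}
For a block $B$ define $\Gamma_B\subseteq\pi_6(B)$ to be $\langle\xi\eta,\imath\nu'\rangle$ if $B=P^4(2)$, to be $\pi_5(B)\circ\eta$ if $B=P^4(2^r)$ with $r\geq2$, and to be $\pi_6(B)$ otherwise.

\begin{lemma}\label{skeleton}
The space $\Sigma^2X_0$ is a wedge of ordinary and special complexes. The equivalence can be chosen so that the attaching map of the top cell of $\Sigma^2X$ is a sum of elements of the groups $\Gamma_B$ of the blocks in these complexes and of classes $\eta$ on their subcomplexes $S^5$.
\end{lemma}

\begin{proof}
The top cell of $X$ is a cycle, so $\Sigma^2X$ is the mapping cone of the suspended connecting map
\[
\varphi\colon\Sigma(X/X^{(3)})\simeq\Bigl(\bigvee S^5\Bigr)\vee S^6\longrightarrow\Sigma^2X^{(3)}.
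\]
We apply Lemma~\ref{rows} with the following maps out of $\Sigma^2X^{(3)}$:
\begin{itemize}
\item the maps to $S^3$ given by a basis of $H^1(X)$, and the maps $r\circ\Sigma^2x_i$ to $P^4(n_i)$, with $r$ as in Lemma~\ref{lens2};
\item maps to copies of $S^4$ and $P^5(p^t)$ realising a cyclic decomposition of $H_2(X)$;
\item maps to copies of $S^5$ realising a basis of $\Hom(H_3(X^{(3)}),\Z)$.
\end{itemize}
The last two families exist because $\Sigma^2X^{(3)}$ has dimension at most 5.

The components of $\varphi$ in $S^3$ and in the Moore spaces of odd order vanish. On $\bigvee S^5$, the components in the 5-spheres form the boundary map $C_4(X)\to H_3(X^{(3)})$, and the component in a block $B$ is $\eta_B$ times a 4-cochain $c_B$. On $S^6$, the component in $B$ lies in $\Gamma_B$. For $B=P^4(n_i)$ these assertions follow from Lemma~\ref{lens2} and naturality, which also show that $c_B$ represents $\pm y_i^2$.

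We use row operations along three kinds of maps.
\begin{enumerate}[label=(\Roman*)]
\item If $B\succeq B'$ in \eqref{order}, there is a map $B\to B'$ taking $\eta_B$ to $\eta_{B'}$. It is composed of maps $\chi$ between the $P^4(2^r)$, the maps $q$ and $\imath$, and maps between the $P^5(2^t)$ of degree 1 on the bottom cell.
\item If $B\neq P^4(2)$, the composite $B\to P^5(2)\to S^3\to P^4(2)$ takes $\eta_B$ to $\imath\eta^2=2\xi$. Here the first map is of kind (I) and the second extends $\eta$.
\item The maps $\eta_B\colon S^5\to B$ change $c_B$ by an arbitrary coboundary.
\end{enumerate}
All of these preserve the condition on $S^6$. For (I) this uses $2\nu'=\eta^3$.

Put $G=H^4(X)$. By (III) we may regard $c_B$ as an element of $G/2G$ if $B\neq P^4(2)$. If $B=P^4(2)$, it is an element of $G/4G$ represented by an element of order at most 2. Decompose $G$ into cyclic groups of infinite or prime power order.

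Suppose that some $c_B$ is nonzero mod 2, and choose such a $B$ maximal in \eqref{order}. If $B\neq P^4(2)$, represent $c_B$ by a sum $g$ of distinct generators of infinite or even order, and replace one of largest order among them by $g$. If $B=P^4(2)$, represent $c_B$ by an element $g$ of order 2. It involves a generator of order 2, which we replace by $g$. In both cases $c_B$ has become a generator $g$ of a new decomposition.

If $g$ has odd coefficient in another $c_{B'}$, then $B\succeq B'$ and (I) removes it. If $g$ has coefficient 2 in $c_{B'}$, where $B'=P^4(2)$ and $2g\neq0$, then $B\neq P^4(2)$ and (II) removes it. Now set $B$ and $g$ aside, and repeat with the complementary summand of $G$. The remaining classes for $P^4(2)$ are still represented by elements of order at most 2.

When this process stops, every remaining nonzero $c_B$ has $B=P^4(2)$ and equals $2g$, where $g$ is a sum of generators of order 4. The same procedure makes these $g$ distinct generators, or makes $c_B$ zero.

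By Lemma~\ref{schanuel}, after adding identity maps of $S^5$ to $\varphi$, we can choose bases in which $C_4(X)\to H_3(X^{(3)})$ is diagonal and induces the final decomposition of $G$. By (III) we can make each nonzero $c_B$ equal to the corresponding basis cochain, or to twice that cochain in the last case. The mapping cone of $\varphi|_{\bigvee S^5}$ is then a wedge. A block $B$ paired with a generator of order $2^s$, where $s\leq\infty$, contributes $E(B,s)$, and $s=1$ if $B=P^4(2)$. A pair of the last kind contributes $F$. The other summands are spheres, Moore spaces, or contractible.
\end{proof}

We record what this proof gives when $w_2(X)=0$. For $z\in H^1(X;\Z/2)$ and $u\in H^2(X;\Z/2)$ we then have
\[
zu^2=Sq^2(zu)+Sq^1(z^2u)=0.
\]
So $Sq^2$ vanishes on both $H^2(X;\Z/2)$ and $H^3(X;\Z/2)$.

\begin{lemma}\label{w2zero}
If $w_2(X)=0$, then the summands in Lemma~\ref{skeleton} are spheres, Moore spaces and copies of $F$, and the top cell is attached by a sum of classes $\eta_B\eta$.
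\end{lemma}

\begin{proof}
Every $c_B$ is zero in $G/2G$, since it is the square of a class in $H^2(X;\Z/2)$. So no $E(B,s)$ occurs, and the only row operations used on blocks are (III) and identity maps of $P^4(2)$. For even $n_i$, the map $X\to L^5(n_i)$ has even degree, because $y_i^2\equiv0$ mod 2. By Lemma~\ref{lens2} the component of the top cell in $P^4(n_i)$ lies in $\langle\xi\eta\rangle$, and these operations keep it there. The classes $\eta$ on $S^5$ and $\xi$ on $P^5(2^t)$ do not occur, as $Sq^2$ would detect them.
\end{proof}

\subsection{The top cell}

\begin{proof}[Proof of Theorem~\ref{split}\,(1)]
Let $p_E\colon\Sigma^2X_0\to E$ be the projections onto the summands of Lemma~\ref{skeleton}. Let $f$ be the attaching map of the top cell, and put $f_E=p_Ef$. As $f$ is a suspension, Lemma~\ref{rows} allows row operations on the $f_E$. Summands with $f_E=0$ split off.

We treat the ordinary summands first. If $w_2(X)=0$, then Lemma~\ref{w2zero} and the maps (I) reduce them to at most one term, of type (c).

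Suppose that $w_2(X)\neq0$. For $B\neq P^4(2)$ the group $\pi_5(B)$ is killed by 2 and by the Hurewicz map. So Lemma~\ref{kill} removes all terms in $\pi_5(B)\circ\eta$, and each ordinary $f_E$ becomes a sum of classes of types (a) and (b).

\emph{Case 1: a class of type} (b) \emph{occurs}, say in $E$. The pinch map of $P^5(2^t)$ extends to a map $E\to S^5$ which is zero in homology and takes $f_E$ to $\eta$. Composing it with the inclusions of the 5-spheres removes all ordinary terms of type (a), including one in $E$ itself. Put $E(B,0)=B$. Among the summands $E(P^5(2^t),s)$ with $f_E\neq0$, choose one with $(t,s)$ lexicographically least. It maps to any other, $E(P^5(2^{t'}),s')$, by a map preserving $\xi$. If $t<t'$, extend $\chi$, which kills $\imath\eta$. If $t=t'$, use the identity on $P^5(2^t)$, and on $S^5$, if present, use degree $2^{s'-s}$ for $s'<\infty$ and the constant map for $s'=\infty$. Row operations now leave one term.

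\emph{Case 2: only classes of type} (a) \emph{occur.} If one lies on a summand $S^5$, it removes all the others. Otherwise regard $P^6(2^s)$ as $E(*,s)$, with $*$ below every block. Choose a term with $s$ largest and then with $B$ largest. It maps to any other, $E(B',s')$, by a map which is the identity on $S^5$. If $s=s'$, use (I). If $s>s'$, the inclusion $S^5\to E(B',s')$ is killed by $2^s$, since $2\eta_{B'}=0$. It therefore extends over the quotient $P^6(2^s)$ of $E(B,s)$. Again one term is left.

For the special summands there are maps $P^4(2)\to F\to E(P^4(2),1)$. The first is the inclusion, and the second is the identity on $P^4(2)\vee S^5$. Record each special $f_E$ as a vector in $\F_2^3$, using the classes $\xi\eta$, $\imath\nu'$ and $\eta$. List the special summands in the order of these maps. A vector in the span of the earlier ones can be removed by row operations, so at most three remain.
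\end{proof}

\subsection{Desuspending when there is no 2-torsion}
For $n=3^r$ and $x\in H^1(X;\Z/n)$, let $c(x)\in\Z/3$ be the reduction of $\langle x(\beta x)^2,[X]\rangle$. The next lemma holds for every $X$.

\begin{lemma}\label{cubic}
\leavevmode
\begin{enumerate}[label=\normalfont(\roman*)]
\item The suspension of $x$ is induced by a map $\Sigma X\to P^3(n)$ if and only if $c(x)=0$. Hence $\cR(X)$ is a homotopy invariant of $\Sigma X$, and it is empty if $\Sigma X$ is a wedge of spheres and Moore spaces.
\item The $x_i$ of 3-power order can be chosen so that, for each $r\in\cR(X)$, exactly one $x_i$ of order $3^r$ has $c(x_i)=1$, and all the others have $c(x_i)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For any odd $n$, Lemma~\ref{lens}(ii) gives a map $\Sigma L^5\to P^3(n)\cup_{\gamma_n}e^6$ which is the identity on $P^3(n)$ and has degree 1 on the top cell. Composing with $\Sigma x$ and restricting gives
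\begin{equation}\label{px}
p_x\colon\Sigma X_0\to P^3(n)\qquad\text{with}\qquad p_xf=\langle x(\beta x)^2,[X]\rangle\gamma_n,
\end{equation}
where $f$ attaches the top cell of $\Sigma X$. So $p_x$ extends if $c(x)=0$. Conversely, a map $\Sigma X\to P^3(n)$ inducing $x$ lifts $x\colon X\to L$ to $\Omega P^3(n)$, which is the fibre of $j$. Then $j_*x_*[X]=0$, and $c(x)=0$ by Lemma~\ref{lens}(i).

(ii) The form $\langle x\,\beta x'\,\beta x'',[X]\rangle$ is symmetric. Indeed, $x\beta x'\beta x''-x'\beta x\beta x''$ is, up to sign, the reduction of the torsion class $\beta(xx'\beta x'')\in H^5(X)\cong\Z$. Hence $c$ is additive. It vanishes on reductions of integral classes. It also vanishes on the images of the $x_i$ with $n_i\neq n$, since the change of coefficients contributes a factor 3 to $\beta x$ or to $x$. These classes and the $x_i$ with $n_i=n$ generate $H^1(X;\Z/n)$. A change of basis among the latter gives the claim.
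\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}\,(2)]
No block $P^4(2^r)$ occurs, and $H^4(X)\cong H_1(X)$ has no 2-torsion. So, apart from copies of $S^3$ and the $P^4(n_i)$, every summand of $\Sigma^2X_0$ is the suspension of a 2-connected complex $E'$ which is a sphere, a Moore space, $\Sigma\CP^2$ or $\Sigma\CP^2(2^t)$. Take the projections $p_E$ obtained at the end of the proof of (1). By Lemma~\ref{cyclic} their stable classes are represented by maps $\Sigma X_0\to E'$, and the composites of these with $f$ are the desuspensions of the $f_E$.

Add to these maps the $m$ maps $\Sigma X_0\to S^2$ given by a basis of $H^1(X)$, which kill $f$, and the maps $p_{x_i}$ of \eqref{px}. Choose the $x_i$ as in Lemma~\ref{cubic}(ii). Lemma~\ref{rows} now gives the result.
\end{proof}

\section{Analysis of the splittings}\label{sec5}

\subsection{The double suspension of a spin manifold}

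\begin{proof}[Proof of Theorem~\ref{classify}\,(1)]
We use Lemma~\ref{w2zero}. The spin bordism class of $X$ maps to a generator on the top cell, so the attaching map of that cell is zero in $MSpin_6(\Sigma^2X_0)$. A summand carrying a term $\eta_B\eta$ maps to $S^4$ or to $P^5(2^t)$ so that this term goes to $\eta^2$ or $\imath\eta^2$. These classes are nonzero in spin bordism, since the unit $S^0\to MSpin$ is 3-connected. So the top cell of $\Sigma^2X$ splits off. Let $s\colon S^5\to X$ be the resulting stable map of degree 1.

To exclude $F$, we show that $y^2=0$ in $H^4(X;\Z/4)$ whenever $y=\beta x$ with $x\in H^1(X;\Z/2)$. Let $x'\in H^1(X;\Z/4)$, and write $L=L(2)$, $Q=P^2(2)$ and $L'=L(4)$. The stable composite
\[
S^5\xrightarrow{s}X\xrightarrow{(x,x')}L\wedge L'\longrightarrow(L/Q)\wedge L'\longrightarrow\Sigma Q\wedge L'
\]
is zero, because the last two maps form a cofibration. By Lemma~\ref{lens}(iii) it equals $\pm\langle y^2x',[X]\rangle(\xi\wedge\imath)$.

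The identity of $Q$ has stable order 4, so stably $\Sigma Q\wedge L^3(4)\simeq\Sigma Q\wedge(S^1\vee S^2\vee S^3)$. The class $\xi\wedge\imath$ has order 4 in the first summand. The only other cell of $\Sigma Q\wedge L'$ of dimension at most 6 is attached by $\imath\wedge\xi$. This class has order 2 and has the nonzero component $\imath\eta$ in the second summand. So $\xi\wedge\imath$ still has order 4 in $\Sigma Q\wedge L'$. Thus $y^2x'=0$ for every $x'$, and duality gives $y^2=0$ mod 4. All the classes $c_B$ in the proof of Lemma~\ref{skeleton} therefore vanish.
\end{proof}

\subsection{Comparing single suspensions}
Let $\phi\colon C_*(X)\to C_*(X')$ be a chain equivalence. We mark the data of $X'$ with primes. After wedging $X$ and $X'$ with discs of dimension at most 4, Lemma~\ref{schanuel} lets us assume that $\phi$ is an isomorphism. We choose $u_j=\phi^*u'_j$ in $H^2(X^{(2)})$. The complexes $U$ and $U'$ have positive-dimensional cells only in dimensions 3 and 4. So $\phi$ is realised by an equivalence $U\simeq U'$, which we use to identify them.

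If $t_j$ is even, possibly zero, the mapping cone of $b_j|_U$ has a nonzero mod 2 class in degree 3. Applying $Sq^2$ to it gives an element $S(b_j)\in H^4(U;\Z/2)\cong H^4(X;\Z/2)$. This is the square of the class of $u_j$ in $H^2(X;\Z/2)$.

\begin{lemma}\label{match}
Let $b'_j\colon U\to S^3$ be any maps which agree with the $b_j$ on $H_3$ and satisfy $S(b'_j)=S(b_j)$ whenever $t_j$ is even. Then there is a self-equivalence $h$ of $U$, inducing the identity on cellular chains, with $b'_jh=b_j|_U$ for all $j$.
\end{lemma}

\begin{proof}
We have $b_j|_U-b'_j=\eta d_j$ for some $d_j\in[U,S^4]\cong H^4(U)$. If $t_j$ is even, then $d_j$ reduces mod 2 to $S(b_j)-S(b'_j)=0$, so $\eta d_j=0$. If $t_j$ is odd, choose $z_j\in\pi_3(U)$ on which $b'_j$ has degree $t_j$ and the other $b'_k$ have degree 0. Put $h=1+\sum z_j\eta d_j$, summed over the $j$ with $t_j$ odd.
\end{proof}

Since $\pi_4(N(n))=0$, we have $[U,N(n)]\cong H^3(U;\Z/n)$. This is the group of cellular 3-cocycles of $X$ mod $n$, and $a_i|_U$ is a cocycle representing $x_iy_i$.

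\begin{proof}[Proof of Theorem~\ref{classify}\,(2)]
The Postnikov square of $X$ corresponds under suspension to the Pontryagin square of $\Sigma X$; see \cite{Whitehead} and \cite[\S1]{Li}. Together with Lemma~\ref{cubic}(i) this proves necessity.

For sufficiency, we first simplify $\Phi$. The terms $\omega_{ik}$ are absent, because $y_i^2\equiv0$ mod 2. The stable map $s\colon S^5\to X$ gives, by the Freudenthal theorem, a map $s\colon S^5\to Z$. We use it to write $Z=U\vee S^5$, with the wedge suspension structure. As $\delta s$ is stably trivial, so are $b_js$ and $\partial a_is$. Hence $b_js=0$, and $\partial a_is=0$ for even $n_i$ by Lemma~\ref{lens}(iv). For odd $n_i$ we have $\partial a_i=\langle x_iy_i^2,[X]\rangle\gamma_{n_i}q$. So $C_\Phi$ is the wedge of two mapping cones. One of them is a 6-cell attached to the $P^3(n_i)$ of odd order. By Lemma~\ref{cubic}(ii), it can be taken to depend only on $H_1(X)$ and $\cR(X)$. The other is the mapping cone of
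\[
\Psi=\sum_j\jmath_jb_j+\sum_{n_i\ \mathrm{even}}\jmath_i\partial a_i\colon U\longrightarrow(S^3)^{\vee v}\vee\bigvee_{n_i\ \mathrm{even}}P^3(n_i).
\]
It remains to compare $\Psi$ and $\Psi'$, where we choose $x_i=\phi^*x'_i$ for even $n_i$.

Split $C_3(X)$ as the sum of the cycles and a complement. This gives $U\simeq U_1\vee U_2$. Here $U_1$ is a wedge of spheres $S^3_j$, one for each $t_j\neq0$, on which $b_j$ has degree $t_j$ and the other $b_k$ have degree 0. The space $U_2$ is a wedge of copies of $S^3$, $S^4$ and $P^4(p^s)$. Since all $S(b_j)$ vanish, Lemma~\ref{match} lets us choose the splitting so that every $b_j$ is null on $U_2$. We do the same for $X'$.

Fix $i$ with $n=n_i$ even, and put $a=a_i|_U-a'_i|_U$. As $\phi$ preserves Postnikov squares, the cocycle $na$ with values in $\Z/2n$ is a coboundary. In particular it vanishes on $U_2$. Also $\beta a\equiv0$ mod 2, because $\beta(x_iy_i)=y_i^2$ and likewise for $X'$.

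These two conditions imply that $a|_{U_2}$ is divisible by 2. The first rules out a generator of $H^3(-;\Z/n)$ on $S^3$ and on $P^4(2^s)$ with $2^s\geq n$. The second rules out a generator on $P^4(2^s)$ with $2^s\leq n$. Maps $U_2\to N(n)$ compress to suspension maps into $P^4(n)$, and $2\kappa=0$. Hence $\partial a|_{U_2}=0$, and $\Psi$ and $\Psi'$ agree on $U_2$.

On $S^3_j$ the coboundary $na$ takes a value $t_jd_{ij}$ with $d_{ij}\in\Z/2n$. Since $\theta=n(\imath\eta)$, the restriction of $\partial a$ to $S^3_j$ is $t_jd_{ij}(\imath\eta)$. Consider the self-equivalence of the target which fixes the Moore spaces and sends $\jmath_j$ to $\jmath_j+\sum_id_{ij}\jmath_i\imath\eta$ for each $j$ with $t_j\neq0$. It carries $\Psi'$ to $\Psi$, so the mapping cones are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classify}\,(3)]
Orient $X'$ so that $\phi$ has degree 1, and choose $x_i=\phi^*x'_i$ for all $i$. As $\phi$ preserves cup squares, Lemma~\ref{match} lets us assume that $b_j=b'_j$ on $U$. The attaching map of the top cell of $Z$ lies in the subgroup $H_3(U)\otimes\Z/2$ of $\pi_4(U)$. It is determined by $Sq^2$ on $H^3(X;\Z/2)$, which is multiplication by $w_2$. So the identification of $U$ with $U'$ extends to an equivalence $Z\simeq Z'$ of degree 1. We use it to identify $Z$ with $Z'$, together with their suspension structures.

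The cocycles $a_i|_U$ and $a'_i|_U$ are cohomologous on $X$. We may change $a_i|_U$ by any coboundary, by deforming the map $X\to L^5(n_i)$ so that the 2-cells of $X$ sweep across the 3-cell of the lens space. So we may assume that $a_i=a'_i+\mu_iq$ with $\mu_i\in\pi_5(N(n_i))$. The degree of $\mu_i$ is divisible by $n_i$, since $\phi$ preserves $x_iy_i^2$. By Lemma~\ref{lens}, $\partial\mu_i=0$ for odd $n_i$. For even $n_i$ we have $n_i\geq4$, so $\partial\mu_i\in\pi_4(P^3(n_i))\circ\eta$. Similarly $b_j-b'_j$ is a multiple of $\eta^2q$. The coefficients of the $\omega_{ik}$ agree.

Hence $\Phi'=\Phi+z\eta q$ for some $z\in\pi_4(V)$ with $2z=0$. Its Hurewicz image vanishes because $H_4(V)=0$. By Theorem~\ref{model}, $\Sigma X'\simeq\Sigma X_0\cup_{f+z\eta}e^6$, where $f$ attaches the top cell of $\Sigma X$. Lemma~\ref{kill}, applied to the identity of $\Sigma X_0$, gives a self-equivalence taking $f$ to $f+z\eta$. So $\Sigma X'\simeq\Sigma X$.
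\end{proof}

\subsection{Wildness}
For $x\in H^1(X;\Z/2^r)$, evaluating $\Post(x)$ on integral homology gives a homomorphism from $H_3(X)$ to the subgroup $\Z/2\subset\Z/2^{r+1}$. Let $\mathcal P_r(X)\subseteq\Hom(H_3(X),\Z/2)$ be the set of these homomorphisms. By the relation with the Pontryagin square, the family of the $\mathcal P_r(X)$ is a homotopy invariant of $\Sigma X$. A wedge decomposition of $\Sigma X$ splits all its members at once.

\begin{lemma}\label{realise}
Let $W_1,\dots,W_k$ be subspaces of $\F_2^d$. There is a closed spin 5-manifold $X$ with $H_1(X)\cong\bigoplus_r(\Z/2^r)^{\dim W_r}$ with the following property. Each $\mathcal P_r(X)$ lies in $\Hom(H_3(X)/\mathrm{torsion},\Z/2)$, and an isomorphism of this group with $\F_2^d$ takes $\mathcal P_r(X)$ to $W_r$ for $1\leq r\leq k$.
\end{lemma}

\begin{proof}
Choose a basis of each $W_r$, and lift all these vectors to the rows of an integer $\ell\times d$ matrix $(m_{ij})$. Put $n_i=2^r$ if the $i$th row comes from $W_r$. Consider the spin manifold
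\[
M=\mathop{\#}_{i=1}^\ell\bigl(L^3(n_i)\times S^2\bigr)\ \#\ \mathop{\#}_{j=1}^d\bigl(S^3\times S^2\bigr).
\]
Let $\lambda_i,\tau_j\in H_3(M)$ be the classes of the 3-dimensional factors, and let $\lambda_i^*,\tau_j^*\in H_2(M)$ be the classes of the dual 2-spheres. Represent the classes $\lambda_i^*-\sum_jm_{ij}\tau_j^*$ by disjoint embedded 2-spheres. Their normal bundles are trivial because $M$ is spin. Let $X$ be the spin manifold obtained by surgery on them.

The trace $T$ of the surgery is obtained from either end by attaching 3-cells. So $M$, $T$ and $X$ have the same $H_1$ and the same $H^1$ with any coefficients. The surgered classes are linearly independent, so $H_3(T)\cong H_3(M)$. The group $H_3(X)$ is the kernel of $H_3(T)\to H_3(T,X)\cong\Z^\ell$, and this map is intersection with the surgered spheres. Thus $H_3(X)$ is the sum of the torsion of $H_3(M)$ and the free group on the classes $\tau_j+\sum_im_{ij}\lambda_i$.

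Every $x\in H^1(M;\Z/2^r)$ is pulled back from $\bigvee L^3(n_i)$. So $x\beta x$ vanishes on the $\tau_j$, and also on the torsion of $H_3(M)$, which is carried by copies of $S^1\times S^2$. Its value on $\lambda_i$ is odd exactly when $n_i=2^r$ and $x$ restricts to a generator on $L^3(n_i)$. Indeed, if $n_i>2^r$ then $\beta x$ is even there, and if $n_i<2^r$ then $x$ takes even values there. Since $x$ extends over $T$, the set $\mathcal P_r(X)$ is the span mod 2 of the rows $(m_{ij})_j$ with $n_i=2^r$. This is $W_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wild}]
We use the classical reduction of pairs of matrices to five subspaces. Choose a pair $(A,B)$ in each conjugacy class. Apply Lemma~\ref{realise} to the following subspaces of $\F_2^k\oplus\F_2^k$: the two summands, the diagonal, the graph of $A$ and the graph of $B$. Call the result $X(A,B)$.

A linear map preserving the first three subspaces has the form $g\oplus g$. It takes the two graphs into those of $A'$ and $B'$ exactly when $gA=A'g$ and $gB=B'g$. So an equivalence of suspensions gives a simultaneous conjugation, which proves (1).

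A wedge summand of $\Sigma X(A,B)$ gives an idempotent endomorphism of the system of subspaces, whose rank is the fourth Betti number of the summand. If $(A,B)$ is indecomposable, this idempotent is 0 or 1. This proves (2).
\end{proof}

\section{Applications}\label{sec6}

By Theorem~\ref{split}(1), the value on $X$ of any reduced cohomology theory is a direct sum of its values on the listed complexes, shifted by two degrees. This covers the group $\pi^3(X)=[X,S^3]$, which is isomorphic to its stable counterpart by \cite[Theorem 1.3]{ACS}. For spin manifolds the answer is as follows.

\begin{cor}
Let $X$ be a closed spin 5-manifold with any fundamental group. For every cohomology theory $h^*$, the groups $h^*(X)$ depend only on the integral homology groups of $X$. In particular
\[
\pi^3(X)\cong H^3(X;\Z)\oplus H^4(X;\Z/2)\oplus\Z/2.
\]
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{classify}(1). In stable cohomotopy of degree 3, the summands $S^3$ and $P^3(t)$ contribute $\Z$ and $\Z/t$, and these add up to $H^3(X;\Z)$. Each $S^4$ and each $P^4(n)$ with $n$ even contributes $\Z/2$, and these add up to $H^4(X;\Z/2)$. The top sphere contributes $\Z/2$, and the other summands contribute nothing.
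\end{proof}

\end{document}
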